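\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[A direct counterexample for the kinetic transport equation]{A direct counterexample to the endpoint Strichartz estimate for the kinetic transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down, in every dimension, an $L^2$ initial datum for the kinetic transport
equation for which the velocity norm in the endpoint Strichartz estimate is infinite
on an open set of space-time. This proves the theorem of Bennett, Bez, Guti\'errez and
Lee in a few lines, using only the volume of a tube. We also determine the exponents
for which the velocity norm can be infinite at every point.
\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

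Given $f^0$ on $\mathbb{R}^d \times \mathbb{R}^d$, the function
\begin{equation*}
f(t,x,v) = f^0(x-tv,v)
\end{equation*}
solves the kinetic transport equation $\partial_t f + v \cdot \nabla_x f = 0$ with
initial datum $f^0$. By work of Castella and Perthame \cite{CastellaPerthame} and of
Keel and Tao \cite{KeelTao}, one has\footnote{The notation $X \lesssim Y$ means
$X \leq CY$, with $C$ depending only on $d$ and the Lebesgue exponents. We write $|E|$
for the Lebesgue measure of a set $E$.}
\begin{equation} \label{e:Strichartz}
\|f\|_{L^q_tL^p_xL^r_v} \lesssim \|f^0\|_{L^a_{x,v}}
\end{equation}
as long as
\begin{equation} \label{e:range}
\frac{2}{q} = \frac{d}{r} - \frac{d}{p}, \qquad \frac{2}{a} = \frac{1}{r} + \frac{1}{p},
\qquad p \geq a, \qquad q > a.
\end{equation}
Keel and Tao raised the question of the endpoint $q=a$. Replacing $f^0$ by a power of
$|f^0|$ shows that all such endpoint estimates are equivalent to the one with $a=2$,
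namely
\begin{equation} \label{e:endpoint}
\|f\|_{L^2_tL^{\frac{2d}{d-1}}_xL^{\frac{2d}{d+1}}_v} \lesssim \|f^0\|_{L^2_{x,v}}.
\end{equation}
Bennett, Bez, Guti\'errez and Lee \cite{BBGL} proved that \eqref{e:endpoint} is false
in every dimension. We give a very short proof of their theorem, in the following
stronger form.

\begin{theorem} \label{t:fail}
For each $d \geq 1$ there is a nonnegative $f^0 \in L^2_{x,v}$ such that
\begin{equation*}
\|f(t,x,\cdot)\|_{L^{\frac{2d}{d+1}}_v} = \infty
\qquad \text{whenever $0 \leq t \leq 1$ and $|x| < 1$.}
\end{equation*}
Consequently \eqref{e:endpoint} fails, and it still fails if $L^2_tL^{\frac{2d}{d-1}}_x$
is replaced by any other mixed Lebesgue norm, global or taken over this cylinder.
\end{theorem}

In one dimension, \eqref{e:endpoint} was disproved by Guo and Peng \cite{GuoPeng}, both
by an explicit example and by duality, and by Ovcharov \cite{Ovcharov} using Besicovitch
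sets. The proof in \cite{BBGL} for general $d$ first changes the exponents so that $r=1$,
and then dualises to reach
\begin{equation} \label{e:dual}
\bigg\| \int_{\mathbb{R}} g(t,x+tv)\,\mathrm{d}t \bigg\|_{L^{d+1}_{x,v}}
\lesssim \|g\|_{L^{d+1}_tL^{\frac{d+1}{2}}_x}.
\end{equation}
Following Frank, Lewin, Lieb and Seiringer \cite{FLLS}, the left-hand side is then
multiplied out in Fourier variables and shown to contain a divergent integral of
$|\det(\theta_1 \cdots \theta_d)|^{-1}$ over $(\mathbb{S}^{d-1})^d$ when $d \geq 2$.
Further negative results, in Lorentz spaces, are in \cite[Section 5]{BHLNS}.

The last step can be shortened by taking $g$ to be a Gaussian: after integrating in $t$
and $x$, the $(d+1)$st power of the left-hand side of \eqref{e:dual} is a multiple of
$\int (1+|v|^2)^{-d/2}\,\mathrm{d}v = \infty$. We recall this as a known observation,
although we cannot give a precise reference, and we make no claim to it. Our example rests
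on the same logarithmic divergence at large velocities, but it is inserted into
\eqref{e:endpoint} as it stands. The change of exponents, the duality argument and the
computation of the adjoint all disappear, and we obtain pointwise blow-up where those
arguments give the failure of a norm inequality.

We remark that a critical power with a logarithmic correction is the usual way to make a
$k$-plane transform diverge (see Solmon \cite{Solmon}). Also, the device of making many
frequency scales contribute at one place throughout one time interval is used by Gong
\cite[Section 5]{Gong} for a different endpoint problem, concerning orthonormal systems.

Section \ref{s:proof} contains the proof of Theorem \ref{t:fail}. Section \ref{s:other},
which is not needed for that proof, applies the same idea to other exponents.

\section{Proof of Theorem \ref{t:fail}} \label{s:proof}

The starting points from which a particle of velocity $v$ visits the unit ball during
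the time interval $[0,1]$ form the tube
\begin{equation*}
T_v = \{ x - tv : |x| < 1, \ 0 \leq t \leq 1 \}.
\end{equation*}
It lies in a box with one side of length $|v|+2$ and $d-1$ sides of length $2$, so
$|T_v| \leq 2^d|v|$ for $|v| > 2$. Define
\begin{equation*}
f^0(x,v) = \big(|v|^d \log|v|\big)^{-\frac{d+1}{2d}}
\qquad \text{if $|v|>2$ and $x \in T_v$,}
\end{equation*}
and $f^0(x,v) = 0$ otherwise. Integrating first in $x$ gives
\begin{equation*}
\|f^0\|_{L^2_{x,v}}^2
= \int_{|v|>2} \frac{|T_v| \, \mathrm{d}v}{|v|^{d+1} (\log|v|)^{1+\frac{1}{d}}}
\leq 2^d \int_{|v|>2} \frac{\mathrm{d}v}{|v|^{d} (\log|v|)^{1+\frac{1}{d}}} < \infty.
\end{equation*}
If $0 \leq t \leq 1$ and $|x|<1$, then $x - tv \in T_v$ for every $v$, and therefore
\begin{equation*}
\int_{\mathbb{R}^d} f(t,x,v)^{\frac{2d}{d+1}} \, \mathrm{d}v
= \int_{|v|>2} \frac{\mathrm{d}v}{|v|^d \log|v|} = \infty.
\end{equation*}
This proves the theorem. \qed

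\begin{remark}
Restricting \eqref{e:endpoint} to smooth, compactly supported data does not save it. The
set $\Omega = \{(x,v) : |v|>2, \ x \in T_v\}$ is open and $f^0$ is smooth on it. Take
nonnegative $\chi_n \in C^\infty_c(\Omega)$ increasing to $1$ on $\Omega$. The data
$\chi_n f^0 \in C^\infty_c$ are bounded in $L^2_{x,v}$, and the corresponding solutions
increase to $f$. By monotone convergence, the left-hand side of \eqref{e:endpoint} tends
to infinity along this sequence.
\end{remark}

\section{Tubes and the non-endpoint exponents} \label{s:other}

The two identities in \eqref{e:range} give $\frac{1}{q} = \frac{d}{r} - \frac{d}{a}$, and
they turn the conditions $p \geq a$ and $q>a$ into $r \leq a < \frac{d+1}{d}r$. We now
show that the upper limit is exactly where the velocity norm stops being finite almost
everywhere.

\begin{theorem} \label{t:threshold}
Let $d \geq 1$ and $0 < r \leq a < \infty$.
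\begin{enumerate}
\item[(i)] If $a < \frac{d+1}{d}r$, then for every $f^0 \in L^a_{x,v}$ the function
$\|f(t,x,\cdot)\|_{L^r_v}^r$ is locally integrable on $\mathbb{R} \times \mathbb{R}^d$.
\item[(ii)] If $a \geq \frac{d+1}{d}r$, then there is a nonnegative $f^0 \in L^a_{x,v}$
with $\|f(t,x,\cdot)\|_{L^r_v} = \infty$ for every
$(t,x) \in \mathbb{R} \times \mathbb{R}^d$.
\end{enumerate}
\end{theorem}

Part (i) also follows from \eqref{e:Strichartz}. We prove it here because a single volume
bound decides both parts.

\begin{proof}[Proof of Theorem \ref{t:threshold}]
For $R>0$ let $T_v(R) = \{x-tv : |x|<R, \ |t|<R\}$. Enclosing this tube in a box as
before, we find
\begin{equation} \label{e:volume}
|T_v(R)| \leq (2R)^d(1+|v|).
\end{equation}

For (i), fix $R$. The substitution $y = x-tv$ gives
\begin{equation*}
\int_{|t|<R} \int_{|x|<R} \|f(t,x,\cdot)\|_{L^r_v}^r \, \mathrm{d}x \mathrm{d}t
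= \int |f^0(y,v)|^r \, m(y,v) \, \mathrm{d}y \mathrm{d}v,
\end{equation*}
where $m(y,v) = |\{ t \in (-R,R) : |y+tv|<R \}|$. This function vanishes unless
$y \in T_v(R)$, and it is at most $2R\min\{1,|v|^{-1}\}$. So \eqref{e:volume} shows that
$m \in L^s_{y,v}$ for all $d+1 < s \leq \infty$. The exponent conjugate to $a/r$ lies in
this range, and H\"older's inequality finishes the proof of (i).

For (ii), we let the tubes grow slowly with the speed. Define
\begin{equation*}
f^0(x,v) = \big(|v|^d \log|v|\big)^{-\frac{1}{r}}
\qquad \text{if $|v|>e^e$ and $x \in T_v(\log\log|v|)$,}
\end{equation*}
and $f^0(x,v)=0$ otherwise. From \eqref{e:volume} and $\frac{a}{r} \geq \frac{d+1}{d}$ we get
\begin{equation*}
\|f^0\|_{L^a_{x,v}}^a \lesssim
\int_{|v|>e^e} \frac{(\log\log|v|)^d}{|v|^d (\log|v|)^{1+\frac{1}{d}}} \, \mathrm{d}v < \infty.
\end{equation*}
For any fixed $(t,x)$, we have $f(t,x,v)^r = (|v|^d\log|v|)^{-1}$ as soon as $|v|>e^e$
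and $\log\log|v| > \max\{|t|,|x|\}$. The integral in $v$ therefore diverges.
\end{proof}

\begin{remark}
For $d \geq 2$, Hadama and Toyoshima \cite{HadamaToyoshima} have proved the substitute
\begin{equation*}
\|f\|_{L^{\frac{d+1}{d}}_tL^{\frac{d+1}{d-1}}_xL^1_v}
\lesssim \|f^0\|_{L^{\frac{d+1}{d},1}_{x,v}},
\end{equation*}
in which the norm on the right is a Lorentz norm. It implies that \eqref{e:endpoint} holds
whenever $f^0$ is the indicator function of a set. In these dimensions, then, the velocity
profile in Section \ref{s:proof} cannot be dispensed with.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBGL} J. Bennett, N. Bez, S. Guti\'errez, S. Lee, \textit{On the Strichartz
estimates for the kinetic transport equation}, Comm. Partial Differential Equations
\textbf{39} (2014), 1821--1826; arXiv:1307.1600.

\bibitem{BHLNS} N. Bez, Y. Hong, S. Lee, S. Nakamura, Y. Sawano, \textit{On the Strichartz
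estimates for orthonormal systems of initial data with regularity}, Adv. Math.
\textbf{354} (2019), 106736; arXiv:1708.05588.

\bibitem{CastellaPerthame} F. Castella, B. Perthame, \textit{Estimations de Strichartz pour
les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{322} (1996), 535--540.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, \textit{Strichartz
inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{Gong} Y. Gong, \textit{Critical orthonormal Strichartz estimates for Lebesgue
spaces}, arXiv:2611.03527.

\bibitem{GuoPeng} Z. Guo, L. Peng, \textit{Endpoint Strichartz estimate for the kinetic
transport equation in one dimension}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007),
253--256.

\bibitem{HadamaToyoshima} S. Hadama, S. Toyoshima, \textit{Endpoint orthonormal Strichartz
estimates}, arXiv:2608.21823.

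\bibitem{KeelTao} M. Keel, T. Tao, \textit{Endpoint Strichartz estimates}, Amer. J. Math.
\textbf{120} (1998), 955--980.

\bibitem{Ovcharov} E. Ovcharov, \textit{Counterexamples to Strichartz estimates for the
kinetic transport equation based on Besicovitch sets}, Nonlinear Anal. \textbf{74} (2011),
2515--2522.

\bibitem{Solmon} D. C. Solmon, \textit{The X-ray transform}, J. Math. Anal. Appl.
\textbf{56} (1976), 61--83.

\end{thebibliography}
\end{document}
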